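\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=405bp,textheight=646bp,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\sS}{\mathsf S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Equilibria and value of stochastic differential games with private
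observations and unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$-player stochastic differential games in which each player sees
only a private signal, corrupted by an independent white noise. All actions may
enter the drift and the diffusion coefficient of the state, as well as every
observation drift. The state may be degenerate, its noise may be correlated with
the observation noises, and the observation drifts may grow linearly. For compact
action sets, we prove that an $\eps$-Nash equilibrium in pure strategies exists
for every $\eps>0$. In particular, every two-person zero-sum game of this kind
has a value in pure strategies, without an Isaacs, convexity or separability
condition. The main step is a dimension-free estimate for the filter of a
deviating player. It shows that acting in continuous time gives asymptotically no
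advantage over opponents who act on a time grid. Finally, the equilibrium payoffs
of the game are identified as the limits of the approximate equilibrium payoffs
of its time discretizations.
\end{abstract}

\section{Introduction}

A single controller with noisy observations can base decisions on the conditional
law of the state. This reduction is the main link between nonlinear filtering and
stochastic control; see \cite{FP,ENJ}. It breaks down when several players have
different observations. Each of them must then estimate the state, the estimates
made by the others, their estimates of these estimates, and so on. The first
question is whether such a game has a solution at all.

We answer it for the system
\begin{equation}\label{eq:model}
\begin{aligned}
 \dd X_t&=b(t,X_t,u_t)\dd t+\sigma(t,X_t,u_t)\dd W_t
          +\sum_{i=1}^N\rho^i(t,X_t,u_t)\dd V^i_t,\\
 \dd Y^i_t&=h^i(t,X_t,u_t)\dd t+\dd V^i_t,\qquad i=1,\dots,N,
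\end{aligned}
\end{equation}
where $W,V^1,\dots,V^N$ are independent Brownian motions and
$u=(u^1,\dots,u^N)$. Player $i$ chooses $u^i$ as a predictable functional of
$Y^i$ alone, with values in a compact set, and wants to maximize
\begin{equation}\label{eq:payoff}
 J^i(u)=\E^u\Big[\int_0^Tf^i(t,X_t,u_t)\dd t+g^i(X_T)\Big].
\end{equation}
Since $h^i$ depends on all the actions, players can steer their own sensors,
monitor one another, send signals and jam them.

Our starting point is the work of Xiong, Xu and Yang \cite{XXY}. For one observer
and $\rho^1=0$, they prove uniqueness for the Zakai and Kushner--Stratonovich
equations with an observation-predictable input and a linearly growing
observation drift. They present this as groundwork for control, game and stopping
problems with unbounded observations. In a game, the inputs of the other players
are not adapted to $Y^i$, so the conditional law of $X_t$ given $Y^i$ does not
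satisfy a closed equation of that type. The filter has to include the observation
histories of the opponents.

Games with noisy measurements go back to the linear-quadratic studies of Rhodes
and Luenberger \cite{RL} and Willman \cite{Wi}. The latter derived formal
solutions for the case in which both players have such measurements. The general
nonlinear theory has mostly dealt with other information patterns. With full
information, a value exists under the Isaacs condition \cite{FS}, and in mixed
strategies without it \cite{BLQ}. Cardaliaguet and Rainer \cite{CR} treat players
who observe the state but have private knowledge of the payoff. Sannikov \cite{Sa}
treats games with a public Brownian signal, a setting in which the passage from
discrete to continuous time is known to be delicate \cite{FL}.

Three lines of work are closer to ours. De Angelis, Merkulov and Palczewski
\cite{DMP} prove that zero-sum stopping games with asymmetric filtrations have a
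value. Their players do not influence the observations. Pradhan and Y\"uksel
\cite{PY} obtain existence and discrete-time approximation for decentralized
control of diffusions with a common cost. For static Bayesian games, equilibria
exist when the joint law of the signals is absolutely continuous with respect to
the product of its marginals \cite{MW}. To our knowledge, no earlier result gives
approximate equilibria, or a value, for the general game
\eqref{eq:model}--\eqref{eq:payoff}.

There are two obstacles. The payoffs contain products of the actions of different
players, so they are not jointly continuous in the weak topologies that make the
strategy sets compact. Discretizing time restores continuity, but an equilibrium
of the discretized game must then withstand deviations in continuous time. A
deviator can switch sensors inside a time step, in response to the noise just
received, and no constant action reproduces this experiment. The gain has to be
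bounded uniformly over the strategies of the opponents. These strategies may
oscillate at the scale of the grid, and they depend on histories whose dimension
tends to infinity.

The first contribution is such a bound (Theorem~\ref{thm:speed}). Let $\cU^i$ be
the set of strategies of player $i$. Let $\cU^i_\delta$ be the subset of those
that observe and act only on a grid of mesh $\delta$. Then
\[
 \lim_{\delta\to0}\ \sup_{u^j\in\cU^j_\delta,\ j\ne i}\
 \Big[\sup_{v\in\cU^i}J^i(v,u^{-i})-\sup_{v\in\cU^i_\delta}J^i(v,u^{-i})\Big]=0 .
\]
After an approximation of the payoffs, we show that the continuation value of the
deviator depends on the filter only through an operator whose Hilbert--Schmidt
norm is bounded independently of $\delta$ and of the opponents. A bounded number
of coordinates of the filter therefore suffices, and a central limit argument
applies to them.

The second contribution is the existence of $\eps$-Nash equilibria in pure
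strategies for every $\eps>0$ (Theorem~\ref{thm:nash}). The equilibrium strategies
are piecewise constant, so the closed-loop system has a strong solution. For two
players and $J^2=-J^1$ we obtain (Theorem~\ref{thm:value})
\[
 \sup_{u^1\in\cU^1}\inf_{u^2\in\cU^2}J^1(u^1,u^2)
 =\inf_{u^2\in\cU^2}\sup_{u^1\in\cU^1}J^1(u^1,u^2).
\]
No Isaacs condition is needed, because each player can use private observation
noise as a source of randomness. Theorem~\ref{thm:limit} identifies the
equilibrium payoffs with the limits of the discrete-time ones.

Several tools are borrowed. Making the observations independent by a change of
measure is the device of \cite{FP,Wit}, and we localize the likelihood in the
spirit of \cite{XXY}. Our multilinear approximation is related to the multiple
integral expansions of filters in \cite{Oc}. Describing a strategy by finitely
many moments resembles the sequence form of a finite game \cite{vS}. Purification
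by private signals is studied in \cite{AKRRW}. The mollification argument in the
appendix follows Krylov \cite{Kr}.

The action sets are compact throughout, and we do not treat an observation channel
shared by several players. Remark~\ref{rem:sharp} shows that exact equilibria need
not exist, and that the pure-strategy theorems fail for a shared channel.

Section~\ref{sec:model} constructs the game and reduces the payoffs to multilinear
ones. Section~\ref{sec:deviation} studies the filter of a deviating player.
Section~\ref{sec:equilibria} proves the existence theorems, and
Section~\ref{sec:conclusion} contains closing comments. The appendix proves a
finite-dimensional control estimate.

\section{Game model, localization, and multilinear payoffs}\label{sec:model}

\subsection{Probabilistic setting and assumptions}

Fix $T>0$ and compact metric spaces $U_1,\dots,U_N$, and give
$U=U_1\times\dots\times U_N$ the sum metric. The reference space
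$(\Omega,\mathcal F,\Q)$ carries the following independent objects: an
$\R^d$-valued variable $X_0$, an $\R^r$-valued Brownian motion $W$, and
$\R^{m_i}$-valued Brownian motions $Y^i$ with $m_i\ge1$. We write $\E$ for
expectation under $\Q$. A number is called \emph{dyadic} if it equals $2^{-k}T$
for an integer $k\ge0$. All meshes below are dyadic.

\begin{assumption}\label{ass}
The functions $b,\sigma,\rho^i,h^i,f^i$ on $[0,T]\times\R^d\times U$ and $g^i$ on
$\R^d$ are continuous. The functions $b,\sigma,\rho^i,h^i$ are locally Lipschitz in
$x$, uniformly in the other variables. There are $K,p\ge0$ and $q\ge2$, with
$q>p$, such that $\E|X_0|^q<\infty$ and
\[
 |b|+|\sigma|+|\rho^i|+|h^i|\le K(1+|x|),\qquad |f^i|+|g^i|\le K(1+|x|^p).
\]
\end{assumption}

Assumption~\ref{ass} is in force throughout the paper.

\begin{definition}[Strategies and equilibria]
A strategy of player $i$ is a $U_i$-valued process that is predictable for the
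natural filtration of $Y^i$. It is $\delta$-sampled if, on each interval
$(k\delta,(k+1)\delta]$, it is constant and equal to a Borel function of
$(Y^i_\delta,\dots,Y^i_{k\delta})$. The two sets of strategies are denoted by
$\cU^i$ and $\cU^i_\delta$.

A profile $u=(u^1,\dots,u^N)$ is an $\eps$-equilibrium if
\[
 J^i(v,u^{-i})\le J^i(u)+\eps\qquad\text{for all $i$ and all }v\in\cU^i,
\]
where $u^{-i}=(u^j)_{j\ne i}$. The $\delta$-sampled game is obtained by replacing
every $\cU^i$ with $\cU^i_\delta$.
\end{definition}

These strategies are pure, since no external randomization is allowed.

\subsection{The physical probability and its approximation}

Given a profile $u$, let $X$ and $M$ solve
\begin{equation}\label{eq:reference}
\begin{aligned}
 \dd X_t&=\Big(b-\sum_i\rho^ih^i\Big)\dd t+\sigma\dd W_t+\sum_i\rho^i\dd Y^i_t,\\
 \dd M_t&=M_t\sum_ih^i\cdot\dd Y^i_t,\qquad M_0=1,
\end{aligned}
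\end{equation}
with all coefficients evaluated at $(t,X_t,u_t)$. There is a unique solution up to
the limit of the times $\tau_R=\inf\{t:|X_t|\ge R\}$. We put $M=0$ from that limit
on.

\begin{proposition}[Physical probability]\label{prop:physical}
The formula $\dd\Pp^u=M_T\dd\Q$ defines a probability. Under $\Pp^u$, the variable
$X_0$ keeps its law, \eqref{eq:model} holds with independent Brownian motions
$W,V^1,\dots,V^N$, and
\begin{equation}\label{eq:moment}
 \sup_u\ \E^u\sup_{t\le T}|X_t|^q<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Up to $\tau_R$ the functions $h^i$ are bounded, so
$\dd\Pp_R=M_{T\wedge\tau_R}\dd\Q$ is a probability. By Girsanov's theorem,
\eqref{eq:model} holds under $\Pp_R$ up to $\tau_R$. Linear growth, the
Burkholder--Davis--Gundy inequality and Gronwall's lemma bound the $q$th moment of
$\sup_{t\le T\wedge\tau_R}|X_t|$ under $\Pp_R$, uniformly in $R$ and $u$. Hence
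\begin{equation}\label{eq:exit}
 1-\E[M_T\one_{\{\tau_R>T\}}]=\Pp_R(\tau_R\le T)\le CR^{-q}.
\end{equation}
Monotone convergence gives $\E M_T=1$. The measures $\Pp_R$ and $\Pp^u$ agree on
$\{\tau_R>T\}$, so $\Pp_R\to\Pp^u$ in total variation. The remaining assertions
pass to the limit.
\end{proof}

The payoffs \eqref{eq:payoff} are defined with this $\Pp^u$, and they are bounded
uniformly in $u$. If all strategies are sampled, \eqref{eq:model} can also be
solved strongly, one interval at a time, and this solution has the same law.

We next introduce an approximation depending on a radius $R$ and a mesh $\lambda$.
In all coefficients, including $f^i$ and $g^i$, replace $x$ by its radial
projection onto the closed ball of radius $R$. Let $t_-$ be the last multiple of
$\lambda$ before $t$. For a profile $v$, let $(\widetilde X,\widetilde M)$ solve
\eqref{eq:reference} with these truncated coefficients evaluated at
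$(t_-,\widetilde X_{t_-},v_t)$. The action is not frozen. Put
\begin{equation}\label{eq:euler}
 \widetilde J^i(v)=\E\Big[\widetilde M_T\Big(\int_0^Tf^i(t_-,\widetilde X_{t_-},v_t)\dd t
 +g^i(\widetilde X_T)\Big)\Big],
\end{equation}
and define $\mathsf d(u,v)=\E\int_0^T\operatorname{dist}(u_t,v_t)\dd t$.

\begin{lemma}[Uniform approximation]\label{lem:euler}
For every $\eps>0$ there are $R$ and $\gamma>0$ such that
$|J^i(u)-\widetilde J^i(v)|\le\eps$ for all $i$ whenever $\lambda\le\gamma$ and
$\mathsf d(u,v)\le\gamma$. In particular, each $J^i$ is uniformly continuous for
$\mathsf d$.
\end{lemma}

\begin{proof}
The truncation does not change $(X,M)$ before $\tau_R$. By \eqref{eq:moment},
\eqref{eq:exit} and H\"older's inequality, it changes the payoffs by at most
$CR^{p-q}$, uniformly in $u$. Fix $R$ large and work with the truncated
coefficients. They are bounded and uniformly continuous, and those in
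\eqref{eq:reference} are Lipschitz in $x$. Let $\omega$ be a common bounded modulus
of continuity. The Burkholder--Davis--Gundy inequality and Gronwall's lemma give
\begin{multline*}
 \E\sup_{t\le T}|X_t-\widetilde X_t|^2+\E|\log M_T-\log\widetilde M_T|^2\\
 \le C_R\Big(\lambda+\E\int_0^T\omega\big(\lambda+\operatorname{dist}(u_t,v_t)\big)^2\dd t\Big).
\end{multline*}
The right-hand side tends to zero with $\lambda+\mathsf d(u,v)$, uniformly in $u$
and $v$. The variables $M_T$ and $\widetilde M_T$ are uniformly bounded in
$L^2(\Q)$, and $f^i,g^i$ are bounded and uniformly continuous. This proves the
first assertion. For the second, apply the first to $(u,v)$ and to $(v,v)$.
\end{proof}

\subsection{Reduction to multilinear payoffs}

List the scalar coordinates of $Y^1,\dots,Y^N$ as $(B^e)_{e\in\mathsf E}$, and put
$B^0_t=t$. We say that $e$ \emph{belongs to} player $j$ if $B^e$ is a coordinate
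of $Y^j$. The label $0$ belongs to nobody.

Suppose that finite sets $A_j\subset U_j$ and a dyadic $\ell=T/(L+1)$ are given.
Put $A=\prod_jA_j$, and call the elements of
$\sS=A\times(\{0\}\cup\mathsf E)$ \emph{symbols}. The intervals
$I_l=(l\ell,(l+1)\ell]$, $0\le l\le L$, are called \emph{blocks}. For an
$A$-valued profile $a$, define $\xi_l\in\R^{\sS}$ by
\begin{equation}\label{eq:xi}
 \xi_l^{(\alpha,e)}=\int_{I_l}\one_{\{a_t=\alpha\}}\dd B^e_t .
\end{equation}
A \emph{multilinear payoff} is a function of the form
\begin{equation}\label{eq:multilinear}
 P(a)=\sum_{w\in\sS^L}c_w\,\E\big[\xi_1^{w_1}\cdots\xi_L^{w_L}\big],
 \qquad c_w\in\R .
\end{equation}
The block $I_0$ does not appear in it.

\begin{proposition}[Multilinear approximation]\label{prop:multilinear}
For every $\eps>0$ there are finite sets $A_j\subset U_j$, Borel maps
$\pi_j:U_j\to A_j$ equal to the identity on $A_j$, a dyadic $\ell<T$, and
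multilinear payoffs $P^1,\dots,P^N$ such that
\[
 |J^i(u)-P^i(\pi_1u^1,\dots,\pi_Nu^N)|\le\eps
\]
for every $i$ and every profile $u$.
\end{proposition}

\begin{proof}
All approximations below are uniform in $u$. During the proof, $\mathsf E$ also
contains labels for the coordinates of $W$.

\medskip\noindent\emph{Step 1: functions of finitely many increments.}
Take $R,\gamma$ from Lemma~\ref{lem:euler} and a mesh $\lambda\le\gamma$. Let $A_j$
be nets with nearest-point maps $\pi_j$, so fine that $a=(\pi_ju^j)_j$ satisfies
$\mathsf d(u,a)\le\gamma$. Put
\[
 Z_t^{(\alpha,e)}=\int_0^t\one_{\{a_s=\alpha\}}\dd B^e_s ,
\]
and let $\Delta Z$ be the vector of increments of $Z$ over the grid of mesh
$\lambda$. For $v=a$, the variable inside the expectation in \eqref{eq:euler} is a
fixed continuous function of $(X_0,\Delta Z)$. It is bounded in $L^2$, so we may
truncate it at a high level. We then integrate out $X_0$, which is independent of
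$Z$. Thus $J^i(u)$ is approximated by $\E\varphi^i(\Delta Z)$, with $\varphi^i$
bounded and continuous.

\medskip\noindent\emph{Step 2: exponentials.}
The vectors $\Delta Z$ are bounded in $L^2$. On a large cube, $\varphi^i$ is
uniformly approximated by a trigonometric polynomial that is bounded everywhere by
$\|\varphi^i\|_\infty+1$. It therefore suffices to approximate $\E\Phi_T$, where
\[
 \Phi_t=\exp\Big(\sqrt{-1}\int_0^t\vartheta_s\cdot\dd Z_s\Big)
\]
and $\vartheta$ is a deterministic step function on the grid of mesh $\lambda$.

\medskip\noindent\emph{Step 3: products.}
For $e\ne0$, the martingales $Z^{(\alpha,e)}$ are mutually orthogonal and have
brackets $Z^{(\alpha,0)}$. It\^o's formula gives
$\dd\Phi_t=\Phi_t\,\kappa_t\cdot\dd Z_t$, where
\[
 \kappa^{(\alpha,e)}=\sqrt{-1}\,\vartheta^{(\alpha,e)}\quad(e\ne0),\qquad
 \kappa^{(\alpha,0)}=\sqrt{-1}\,\vartheta^{(\alpha,0)}
 -\frac12\sum_{e\ne0}\big(\vartheta^{(\alpha,e)}\big)^2 .
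\]
For $\ell\le\lambda$, the Euler scheme of mesh $\ell$ for this linear equation is
$\prod_{l=0}^L(1+\kappa_l\cdot\xi_l)$, where $\kappa_l$ is the value of $\kappa$ on
$I_l$. The integrands defining $Z$ are bounded by one, so Gronwall's lemma bounds
the $L^2$ error by $C\ell^{1/2}$. Deleting the factor $l=0$ costs another
$C\ell^{1/2}$. Indeed, $\E|\kappa_0\cdot\xi_0|^2\le C\ell$, and each later factor
has conditional second moment at most $1+C\ell$.

In each remaining factor write $1=\ell^{-1}\sum_\alpha\xi_l^{(\alpha,0)}$. Expand
the product, sum over the finitely many exponentials, and take real parts. This
gives an expression of the form \eqref{eq:multilinear}. Given $Y^1,\dots,Y^N$,
integrals against $W$ over different blocks are independent and centered. The
monomials containing a coordinate of $W$ therefore have mean zero and can be
deleted.
\end{proof}

\section{Deviations against sampled strategies}\label{sec:deviation}

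Fix a multilinear payoff $P$ and a player $i$. Until
Theorem~\ref{thm:speed}, all strategies take values in the finite sets $A_j$.
Constants $C$ may depend on $P$, $\ell$, $L$, the $A_j$ and the $m_j$. They never
depend on $\delta$ or on the strategies.

\subsection{The filter of a deviating player}

Let $\delta\le\ell$ and $n=\ell/\delta$. Divide each block $I_l$ into $n$
\emph{cells} $I_{l,k}$ of length $\delta$, and let $\Delta B^e_{l,k}$ be the
increment of $B^e$ over $I_{l,k}$. Suppose that the players $j\ne i$ use
$\delta$-sampled strategies, and let $\theta_{l,k}$ be their joint action on
$I_{l,k}$. Let $\cG_l$ be the $\sigma$-field generated by their samples up to the
end of $I_l$. Player $i$ uses an arbitrary strategy $v$.

For a symbol $w=(\alpha,e)$, with $\alpha=(\alpha_i,\alpha_{-i})$, define
\begin{align*}
 z^w_{l,k}&=\begin{cases}
 \delta^{-1/2}\int_{I_{l,k}}\one_{\{v_t=\alpha_i\}}\dd B^e_t
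   &\text{if $e$ belongs to player $i$},\\[2pt]
 \delta^{-1/2}\int_{I_{l,k}}\one_{\{v_t=\alpha_i\}}\dd t&\text{otherwise},
 \end{cases}\\
 \eta^w_{l,k}&=\begin{cases}
 \delta^{-1/2}\one_{\{\theta_{l,k}=\alpha_{-i}\}}\Delta B^e_{l,k}
   &\text{if $e$ belongs to some $j\ne i$},\\[2pt]
 \delta^{1/2}\one_{\{\theta_{l,k}=\alpha_{-i}\}}&\text{otherwise},
 \end{cases}
\end{align*}
and put
\begin{equation}\label{eq:xibar}
 \bar\xi^w_l=\sum_{k=1}^nz^w_{l,k}\,\eta^w_{l,k}.
\end{equation}
The $z$'s are functions of $Y^i$, and the $\eta$'s are $\cG_L$-measurable. The two
families are therefore independent under $\Q$. We write $\E^i$ for integration
over $Y^i$ and $\E'$ for integration over the other observations.

\begin{lemma}[Separation of the players]\label{lem:separation}
The value of \eqref{eq:multilinear} does not change when every $\xi_l$ is replaced
by $\bar\xi_l$.
\end{lemma}

\begin{proof}
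We have $\xi^w_l=\bar\xi^w_l$ unless $e$ belongs to another player. In that case,
\[
 \xi^w_l-\bar\xi^w_l=\sum_k\one_{\{\theta_{l,k}=\alpha_{-i}\}}
 \int_{I_{l,k}}\one_{\{v_t=\alpha_i\}}\dd\beta^e_t ,
\]
where $\beta^e$ is $B^e$ minus its linear interpolation on the grid. Condition on
$Y^i$ and $\cG_L$. Then $v$, $\theta$ and all the $\bar\xi_l$ are fixed, and the
restrictions of the $\beta^e$ to different cells are independent Brownian bridges.
So the differences $\xi_l-\bar\xi_l$ are conditionally centered and independent in
$l$. Each monomial in \eqref{eq:multilinear} contains one factor from each block,
and the claim follows.
\end{proof}

Let $H_l=L^2(\cG_l;\R^{\sS^l})$, where $\R^{\sS^0}=\R$. Define
\[
 \mu_0=1,\qquad\mu_l=\mu_{l-1}\otimes\bar\xi_l\quad(1\le l\le L).
\]
We regard $\mu_l$ as an element of $H_l$ that depends on $Y^i$ up to the end of
$I_l$. It is the multilinear counterpart of the unnormalized filter of player $i$:
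it assigns a weight to each possible history of the opponents. By
Lemma~\ref{lem:separation},
\begin{equation}\label{eq:Pmu}
 P(v,u^{-i})=\E^i\,\E'\langle c,\mu_L\rangle .
\end{equation}

A \emph{policy} on a run of consecutive blocks is an $A_i$-valued process that is
predictable with respect to the increments of $Y^i$ since the start of that run.
Sampled policies are defined in the same way as sampled strategies. Conditionally
on the past of $Y^i$, a strategy restricts to a policy.

For a fixed $\mu\in H_{l-1}$ and any policy on $I_l$,
\begin{equation}\label{eq:growth}
 \E^i\|\mu\otimes\bar\xi_l\|^2\le C\|\mu\|^2 .
\end{equation}
Indeed, $|\bar\xi_l^w|\le\ell$ if $e=0$. If $e$ belongs to player $i$, then
$\E^i|\bar\xi^w_l|^2\le\ell$ by It\^o's isometry. If $e$ belongs to another player,
then $\E'[|\bar\xi^w_l|^2\mid\cG_{l-1}]\le\ell$ by orthogonality of the increments.
In particular $\E^i\|\mu_l\|\le C$ for all $l$.

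\subsection{A Hilbert--Schmidt estimate}

The normalization of $z$ and $\eta$ is chosen so that the next bounds do not
depend on the number of cells.

\begin{lemma}[Bessel inequalities]\label{lem:bessel}
Let $y$ stand either for $z$ or for $\eta$, and let $\mathcal Y_l$ be the
corresponding past at the end of $I_l$. Thus $\mathcal Y_l$ is generated by $Y^i$
up to that time in the first case, and equals $\cG_l$ in the second.
\begin{enumerate}
\item[\textnormal{(i)}] If $\phi_1,\dots,\phi_n$ are
$\mathcal Y_{l-1}$-measurable, then for every symbol $w$,
\[
 \E\Big[\Big(\sum_k\phi_k\,y^w_{l,k}\Big)^2\,\Big|\,\mathcal Y_{l-1}\Big]
 \le\max(1,\ell)\sum_k\phi_k^2 .
\]
\item[\textnormal{(ii)}] For all $l<L$ and all symbols $w_{l+1},\dots,w_L$,
\[
 \sum_{k_{l+1},\dots,k_L}
 \Big(\E\big[y^{w_{l+1}}_{l+1,k_{l+1}}\cdots y^{w_L}_{L,k_L}\,\big|\,
 \mathcal Y_l\big]\Big)^2\le C\quad\text{a.s.}
\]
\end{enumerate}
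\end{lemma}

\begin{proof}
For a given $w$ there are two possibilities. If $|y^w_{l,k}|\le\delta^{1/2}$ for
all $k$, then (i) follows from the Cauchy--Schwarz inequality and $n\delta=\ell$.
Otherwise the $y^w_{l,k}$, $k=1,\dots,n$, are martingale differences with
conditional variance at most one, and (i) follows by orthogonality.

For (ii), let $\phi(k_{l+1},\dots,k_L)$ be a deterministic array. Apply (i) to the
sum over $k_L$, then to the sum over $k_{L-1}$, and so on. This gives
\[
 \E\Big[\Big(\sum_k\phi(k)\prod_{s>l}y^{w_s}_{s,k_s}\Big)^2\,\Big|\,\mathcal Y_l\Big]
 \le C\sum_k\phi(k)^2 .
\]
By Jensen's inequality, the array of conditional expectations in (ii) has scalar
product at most $C|\phi|$ with $\phi$. Taking the supremum over a countable dense
set of unit arrays proves (ii).
\end{proof}

For $\mu\in H_l$, define the continuation value of sampled play by
\begin{equation}\label{eq:V}
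 F_l(\mu)=\sup\ \E^i\,\E'\big\langle c,\
 \mu\otimes\bar\xi_{l+1}\otimes\dots\otimes\bar\xi_L\big\rangle ,
\end{equation}
where the supremum is over $\delta$-sampled policies on $I_{l+1},\dots,I_L$. Thus
$F_L(\mu)=\E'\langle c,\mu\rangle$. Each $F_l$ is positively homogeneous.

\begin{proposition}[Finite-rank reduction of the filter]\label{prop:rank}
Each $F_l$ is $C$-Lipschitz on $H_l$. For every integer $D\ge1$ there is an
orthogonal projection $\Pi$ on $H_l$, of rank at most $D$, such that
\[
 |F_l(\mu)-F_l(\Pi\mu)|\le CD^{-1/2}\|\mu\|\qquad\text{for all }\mu\in H_l .
\]
\end{proposition}

\begin{proof}
Write $w=(w',w'')$ with $w'\in\sS^l$ and $w''=(w_{l+1},\dots,w_L)$, and let
$k=(k_{l+1},\dots,k_L)$. For a policy on the remaining blocks, put
\[
 x(w'',k)=\E^i\prod_{s>l}z^{w_s}_{s,k_s},\qquad
 G(w'',k)=\E'\Big[\prod_{s>l}\eta^{w_s}_{s,k_s}\,\Big|\,\cG_l\Big],
\]
where empty products equal one. The random array $G$ does not depend on the
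policy. Define a linear map $\Gamma$ from $H_l$ to a Euclidean space by
\[
 (\Gamma\mu)(w'',k)=\sum_{w'}c_{(w',w'')}\,\E'\big[\mu^{w'}G(w'',k)\big].
\]
By \eqref{eq:xibar} and independence, the expectation in \eqref{eq:V} equals
$\langle x,\Gamma\mu\rangle$. Hence
\begin{equation}\label{eq:support}
 F_l(\mu)=\sup_{x\in\cK}\langle x,\Gamma\mu\rangle ,
\end{equation}
where $\cK$ is the set of arrays $x$ produced by sampled policies.
Lemma~\ref{lem:bessel}(ii) gives $|x|\le C$ on $\cK$. It also gives
\[
 \|\Gamma\|_{\mathrm{HS}}^2=\sum_{w',w''}c_{(w',w'')}^2\sum_k\E'\,G(w'',k)^2\le C .
\]
It follows that $|F_l(\mu)-F_l(\nu)|\le C|\Gamma(\mu-\nu)|\le C\|\mu-\nu\|$. Let
$\Pi$ project onto the span of the first $D$ right singular vectors of $\Gamma$,
or of all of them if there are fewer. The remaining singular values are at most
$D^{-1/2}\|\Gamma\|_{\mathrm{HS}}$, so $|\Gamma(\mu-\Pi\mu)|\le CD^{-1/2}\|\mu\|$.
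\end{proof}

The projection depends on the opponents and on $\delta$. Its rank and the error
bound do not.

\subsection{Removal of continuous-time adaptation}

\begin{lemma}[One block]\label{lem:block}
There are numbers $r(\delta)\to0$ as $\delta\to0$, independent of the strategies
of the opponents, such that
\[
 \E^iF_l(\mu\otimes\bar\xi_l)\le F_{l-1}(\mu)+r(\delta)\|\mu\|
\]
for every $1\le l\le L$, every $\mu\in H_{l-1}$ and every policy $v$ on $I_l$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\|\mu\|=1$.

\medskip\noindent\emph{Step 1: sampled policies.}
If $v$ is sampled, then $\mu\otimes\bar\xi_l$ is a Borel function of the samples of
$Y^i$ in $I_l$. The set $\cK$ in \eqref{eq:support} has a countable dense subset.
We can therefore choose a nearly optimal continuation policy as a Borel function
of these samples. Its concatenation with $v$ is a sampled policy on
$I_l,\dots,I_L$. Since the later increments of $Y^i$ are independent of the
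samples, we obtain
\begin{equation}\label{eq:dpp}
 \E^iF_l(\mu\otimes\bar\xi_l)\le F_{l-1}(\mu)\qquad\text{for sampled }v .
\end{equation}

\medskip\noindent\emph{Step 2: a finite-dimensional problem.}
Fix $D$ and take $\Pi$ from Proposition~\ref{prop:rank}. By \eqref{eq:growth},
every policy satisfies
\begin{equation}\label{eq:project}
 \E^i\big|F_l(\mu\otimes\bar\xi_l)-F_l\big(\Pi(\mu\otimes\bar\xi_l)\big)\big|
 \le CD^{-1/2}.
\end{equation}
Let $(\mathbf e_w)$ be the standard basis of $\R^{\sS}$, and put
$\psi^w_k=\Pi(\mu\otimes\mathbf e_w\,\eta^w_{l,k})$. These vectors do not depend
on $Y^i$ or on $v$. By \eqref{eq:xibar},
\begin{equation}\label{eq:controlled}
 \Pi(\mu\otimes\bar\xi_l)=\sum_{k,w}\psi^w_kz^w_{l,k}
 =\sum_{k=1}^n\int_{I_{l,k}}\big(\mathsf b_k^{v_t}\dd t+\mathsf c_k^{v_t}\dd Y^i_t\big).
\end{equation}
Here $\mathsf b^{\alpha_i}_k$ is the sum of $\delta^{-1/2}\psi^w_k$ over the symbols
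$w=(\alpha_i,\alpha_{-i},e)$ in which $e$ does not belong to player $i$. For $e$
belonging to player $i$, column $e$ of $\mathsf c^{\alpha_i}_k$ is the sum of
$\delta^{-1/2}\psi^w_k$ over $\alpha_{-i}$. In the latter case
$|\eta^w_{l,k}|\le\delta^{1/2}$, so $|\mathsf c_k^{\alpha_i}|\le C$.

To bound $\mathsf b$, let $\chi$ be a unit vector in the range of $\Pi$. For real
numbers $\phi_k$, Lemma~\ref{lem:bessel}(i) gives
\[
 \sum_k\phi_k\langle\chi,\psi^w_k\rangle
 \le\Big\|\mu\sum_k\phi_k\eta^w_{l,k}\Big\|\le C\Big(\sum_k\phi_k^2\Big)^{1/2}.
\]
Hence $\sum_k\langle\chi,\psi^w_k\rangle^2\le C$. Summing over an orthonormal basis
of the range of $\Pi$ and over the symbols, we get
\[
 \delta\sum_{k=1}^n\max_{\alpha_i}|\mathsf b_k^{\alpha_i}|^2\le CD .
\]

\medskip\noindent\emph{Step 3: comparison.}
Lemma~\ref{lem:krylov} now applies to \eqref{eq:controlled} and to the restriction
of $F_l$ to the range of $\Pi$. It provides a sampled policy for which the mean of
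$F_l(\Pi(\mu\otimes\bar\xi_l))$ is at least its mean under $v$, minus
$C_D\delta^{1/6}$. Use \eqref{eq:project} for both policies and \eqref{eq:dpp} for
the sampled one. The assertion follows with
\[
 r(\delta)=\inf_{D\ge1}\big(2CD^{-1/2}+C_D\delta^{1/6}\big).\qedhere
\]
\end{proof}

\begin{proposition}[Deviations in a multilinear game]\label{prop:deviation}
Let $P$ be a multilinear payoff, and let the players $j\ne i$ use $\delta$-sampled
strategies. Then every strategy $v$ of player $i$ satisfies
\[
 P(v,u^{-i})\le\sup_{v'\ \delta\text{-sampled}}P(v',u^{-i})+Cr(\delta).
\]
\end{proposition}

\begin{proof}
Condition on $Y^i$ up to the start of $I_l$ and apply Lemma~\ref{lem:block} with
$\mu=\mu_{l-1}$. This gives
\[
 \E^iF_l(\mu_l)\le\E^iF_{l-1}(\mu_{l-1})+r(\delta)\,\E^i\|\mu_{l-1}\| .
\]
Sum over $l$ and use \eqref{eq:Pmu} and \eqref{eq:growth}. We obtain
$P(v,u^{-i})\le F_0(1)+Cr(\delta)$. A sampled policy on $I_1,\dots,I_L$, preceded
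by a fixed action on $I_0$, is a sampled strategy. So $F_0(1)$ is at most the
supremum in the statement.
\end{proof}

We return to the original action sets and payoffs.

\begin{theorem}[Continuous-time deviations gain nothing in the limit]\label{thm:speed}
For every player $i$,
\[
 \lim_{\delta\to0}\ \sup_{u^j\in\cU^j_\delta,\ j\ne i}\
 \Big[\sup_{v\in\cU^i}J^i(v,u^{-i})-\sup_{v\in\cU^i_\delta}J^i(v,u^{-i})\Big]=0 .
\]
\end{theorem}

\begin{proof}
Fix $\eps>0$ and apply Proposition~\ref{prop:multilinear}. If $u^j$ is
$\delta$-sampled, so is $\pi_ju^j$, and $\pi_i$ leaves $A_i$-valued strategies
unchanged. For $\delta\le\ell$, Proposition~\ref{prop:deviation} therefore bounds
the bracket by $2\eps+Cr(\delta)$. The bracket is nonnegative. Let $\delta\to0$
and then $\eps\to0$.
\end{proof}

\section{Existence of equilibria and of the value}\label{sec:equilibria}

\begin{theorem}[Approximate Nash equilibria in pure strategies]\label{thm:nash}
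For every $\eps>0$ and every sufficiently small dyadic $\delta$, there is an
$\eps$-equilibrium of the game \eqref{eq:model}--\eqref{eq:payoff} in which all
strategies are $\delta$-sampled and take finitely many values.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:multilinear} with error $\eps/4$, and let $c^i_w$ be
the coefficients of $P^i$. Let $\delta\le\ell$ be so small that the error in
Proposition~\ref{prop:deviation} is at most $\eps/4$ for every $i$ and $P=P^i$.

\medskip\noindent\emph{Step 1: a finite-dimensional description.}
Let $a^j$ be an $A_j$-valued $\delta$-sampled strategy, with value $a^j_{l,k}$ on
$I_{l,k}$. For $w=((\alpha_l,e_l))_{l\le L}\in\sS^L$ and
$k\in\{1,\dots,n\}^L$, put
\[
 x^j(w,k)=\E\Big[\prod_{l=1}^L\one_{\{a^j_{l,k_l}=\alpha_{l,j}\}}
 \prod_{l:\ e_l\text{ belongs to }j}\Delta B^{e_l}_{l,k_l}\Big],
\]
where $\alpha_{l,j}$ is the $j$th component of $\alpha_l$. Let $\cK_j$ be the set
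of all arrays obtained in this way. It is a bounded subset of a Euclidean space.
Since $Y^1,\dots,Y^N$ are independent under $\Q$,
\begin{equation}\label{eq:normalform}
 P^i(a^1,\dots,a^N)=\sum_{w,k}c^i_w\,\delta^{\#\{l:\,e_l=0\}}\prod_{j=1}^Nx^j(w,k).
\end{equation}

\medskip\noindent\emph{Step 2: the sets $\cK_j$ are convex.}
After time $\ell$, a sampled strategy is a function of the vector $\zeta$ of
increments of $Y^j$ over the cells of $I_0$ and of the later increments. The vector
$\zeta$ has an atomless law and is independent of the later increments. Given
$s\in[0,1]$, there is therefore a Borel map $\zeta\mapsto(\iota,\zeta')$ such that
$\iota$ is Bernoulli with mean $s$, $\zeta'$ has the law of $\zeta$, and the two
are independent.

Let $a$ and $\tilde a$ be sampled strategies with arrays $x$ and $\tilde x$. Play a
fixed action on $I_0$. Afterwards follow $a$ if $\iota=1$ and $\tilde a$ if
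$\iota=0$, in both cases with $\zeta'$ in place of $\zeta$. This is a pure sampled
strategy. The arrays do not involve the actions on $I_0$, so its array is
$sx+(1-s)\tilde x$.

\medskip\noindent\emph{Step 3: conclusion.}
The closures $\overline{\cK}_j$ are compact and convex. The functions
\eqref{eq:normalform} are continuous, and linear in each $x^j$. The best-reply
correspondence on $\prod_j\overline{\cK}_j$ thus has a closed graph and nonempty
convex values. By Kakutani's fixed point theorem it has a fixed point.
Approximating this point from $\prod_j\cK_j$, we obtain a sampled profile $a$ from
which no $A_i$-valued sampled deviation increases $P^i$ by more than $\eps/4$. For
any $v\in\cU^i$, Propositions~\ref{prop:multilinear} and~\ref{prop:deviation} give
\[
 J^i(v,a^{-i})\le P^i(\pi_iv,a^{-i})+\frac\eps4
 \le P^i(a)+\frac{3\eps}4\le J^i(a)+\eps .\qedhere
\]
\end{proof}

\begin{theorem}[Value without the Isaacs condition]\label{thm:value}
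Let $N=2$ and $J^1=-J^2=J$. Then
\[
 \sup_{u^1\in\cU^1}\inf_{u^2\in\cU^2}J(u^1,u^2)
 =\inf_{u^2\in\cU^2}\sup_{u^1\in\cU^1}J(u^1,u^2).
\]
The upper and lower values of the $\delta$-sampled game converge to this number as
$\delta\to0$. For every $\eps>0$, both players have $\eps$-optimal sampled
strategies.
\end{theorem}

\begin{proof}
For small $\delta$, let $a$ be the $\delta$-sampled $\eps$-equilibrium of
Theorem~\ref{thm:nash}. Then
\[
 \sup_{u^1\in\cU^1}J(u^1,a^2)-\eps\le J(a)\le\inf_{u^2\in\cU^2}J(a^1,u^2)+\eps .
\]
A lower value never exceeds the corresponding upper value. Hence the lower and
upper values of the full game, and those of the $\delta$-sampled game, all lie in
$[J(a)-\eps,J(a)+\eps]$. Moreover, $a^1$ and $a^2$ are $2\eps$-optimal. Since
$\eps$ is arbitrary, all the assertions follow.
\end{proof}

Call $y\in\R^N$ an \emph{equilibrium payoff} if it is the limit of
$(J^i(u_k))_{i\le N}$ for some sequence of $\eps_k$-equilibria $u_k$ with
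$\eps_k\to0$.

\begin{theorem}[The discrete-time limit]\label{thm:limit}
The set of equilibrium payoffs is nonempty and compact. A vector belongs to it if
and only if it is the limit of $(J^i(u_k))_{i\le N}$, where $u_k$ is an
$\eps_k$-equilibrium of the $2^{-k}T$-sampled game and $\eps_k\to0$.
\end{theorem}

\begin{proof}
The set is closed by a diagonal argument and bounded by \eqref{eq:moment}. It is
nonempty by Theorem~\ref{thm:nash}. By Theorem~\ref{thm:speed}, an
$\eps_k$-equilibrium of the $2^{-k}T$-sampled game is an
$(\eps_k+o(1))$-equilibrium of the full game. This proves the ``if'' part.

Conversely, let $u$ be an $\eps$-equilibrium of the full game. The $\sigma$-fields
on $(0,T]\times\Omega$ generated by the $\delta$-sampled processes of player $j$
increase as $\delta\downarrow0$. Together they generate the predictable
$\sigma$-field of $Y^j$. Approximate $u^j$ uniformly by a finite-valued strategy
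and apply martingale convergence to the indicators of its level sets. This
produces $\delta$-sampled profiles $u_\delta$ with $\mathsf d(u,u_\delta)\to0$.
By the uniform continuity in Lemma~\ref{lem:euler}, we have
$J^i(u_\delta)\to J^i(u)$, and $J^i(v,u_\delta^{-i})\to J^i(v,u^{-i})$ uniformly
in $v\in\cU^i$. So, for all small $\delta$, the profile $u_\delta$ is a
$2\eps$-equilibrium of the full game, and hence of the sampled game. A diagonal
choice completes the proof.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Theorem~\ref{thm:nash} is false for $\eps=0$, even with one player. Take
$U_1=\{-1,1\}$, $\dd X_t=u_t\dd t$, $X_0=0$ and $J^1=-\E^u\int_0^TX_t^2\dd t$. Fast
alternation shows that the supremum is $0$, and no strategy attains it.

The observation noises cannot be allowed to coincide. Suppose that two players
observe the same Brownian motion, that $U_1=U_2=\{-1,1\}$, and that
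$J^1=-J^2=\E\int_0^Tu^1_tu^2_t\dd t$. Each player can copy or reverse any pure
strategy of the other. The lower value is therefore $-T$ and the upper value is
$T$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The proof never describes the hierarchy of beliefs. It uses only the unnormalized
filter of one deviating player over the histories of the others. Although this
filter has unbounded dimension, Proposition~\ref{prop:rank} shows that boundedly
many of its coordinates determine the best continuation payoff to any given
accuracy. The unbounded observation drift enters only through the exit estimate
\eqref{eq:exit}, and no uniqueness theorem for the Zakai equation is needed. The
results cover, for example, pursuit--evasion games with linear dynamics, quadratic
payoffs, bounded controls and noisy linear measurements on both sides.

We obtain no useful rate of convergence in Theorem~\ref{thm:speed}. We also do not
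treat the unbounded inputs of finite energy allowed in \cite{XXY}, for which
additional coercivity assumptions would be required. Finally, a public channel
observed alongside the private ones destroys the independence used in
Lemma~\ref{lem:separation}. Our argument does not decide whether approximate
equilibria exist in that setting.

\appendix
\section{A finite-dimensional control estimate}

The following lemma is a variant of the piecewise constant approximation theorem
of Krylov \cite{Kr}. We give the proof because our coefficients have no regularity
in time and the drift is only square integrable.

\begin{lemma}\label{lem:krylov}
Let $Y$ be an $\R^m$-valued Brownian motion, $A$ a finite set, and
$\ell=n\delta$. Let $F:\R^D\to\R$ be $K$-Lipschitz. For $1\le k\le n$ and
$\alpha\in A$, let $\mathsf b_k^\alpha\in\R^D$ and
$\mathsf c_k^\alpha\in\R^{D\times m}$ satisfy
\[
 |\mathsf c_k^\alpha|\le K,\qquad\delta\sum_{k=1}^n\beta_k^2\le K^2,
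 \qquad\text{where }\beta_k=\max_\alpha|\mathsf b^\alpha_k| .
\]
For an $A$-valued predictable process $v$, put
\[
 \Delta_k^v=\int_{(k-1)\delta}^{k\delta}
 \big(\mathsf b_k^{v_t}\dd t+\mathsf c_k^{v_t}\dd Y_t\big),
 \qquad x^v_k=\Delta^v_1+\dots+\Delta^v_k .
\]
Then there is a $\delta$-sampled process $v'$ such that, for every $v$,
\[
 \E F(x^v_n)\le\E F(x^{v'}_n)+C\delta^{1/6},
\]
where $C$ depends only on $D$, $m$, $K$ and $\ell$.
\end{lemma}

\begin{proof}
Write $\Delta^\alpha_k$ for the increment under the constant action $\alpha$.
Define
\[
 \Psi_n=F,\qquad\Psi_{k-1}(x)=\max_{\alpha\in A}\E\Psi_k(x+\Delta_k^\alpha).
\]
Every $\Psi_k$ is $K$-Lipschitz. Choosing at each step the first maximizer at the
current state defines a sampled $v'$ with $\E F(x_n^{v'})=\Psi_0(0)$.

Let $\Psi^s_k$ be the convolution of $\Psi_k$ with a standard mollifier of radius
$s>0$. Then $|\Psi^s_k-\Psi_k|\le Ks$, and $|\nabla^j\Psi^s_k|\le Cs^{1-j}$ for
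$j=1,2,3$. The increments $\Delta^\alpha_k$ do not depend on $x$, so convolution
preserves the inequality
\begin{equation}\label{eq:super}
 \E\Psi^s_k(x+\Delta_k^\alpha)\le\Psi^s_{k-1}(x)
 \qquad\text{for all }x\in\R^D,\ \alpha\in A .
\end{equation}

Fix $v$ and $k$. Let $\E_k$ denote conditional expectation at time $(k-1)\delta$,
and put
\[
 q_\alpha=\delta^{-1}\,\E_k\int_{(k-1)\delta}^{k\delta}\one_{\{v_t=\alpha\}}\dd t .
\]
The numbers $q_\alpha$ form a probability vector. The drift part of $\Delta^v_k$ is
bounded by $\delta\beta_k\le K\delta^{1/2}$. By It\^o's isometry and the
Burkholder--Davis--Gundy inequality,
\begin{gather*}
 \E_k\Delta^v_k=\delta\sum_\alpha q_\alpha\mathsf b^\alpha_k,\qquad
 \E_k|\Delta^v_k|^3\le C\delta^{3/2},\\
 \Big|\E_k\big[\Delta^v_k(\Delta^v_k)^\top\big]
 -\delta\sum_\alpha q_\alpha\mathsf c^\alpha_k(\mathsf c_k^\alpha)^\top\Big|
 \le C\delta^{3/2}\beta_k .
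\end{gather*}
The same relations hold for each constant action. Expand $\Psi^s_k$ to second
order around $x=x^v_{k-1}$, both for $v$ and for the constant actions. The leading
terms agree after averaging with the weights $q_\alpha$. Therefore
\[
 \E_k\Psi^s_k(x+\Delta^v_k)
 \le\sum_\alpha q_\alpha\,\E_k\Psi^s_k(x+\Delta_k^\alpha)
 +C\delta^{3/2}\big(s^{-1}\beta_k+s^{-2}\big).
\]
By \eqref{eq:super}, the sum on the right is at most $\Psi^s_{k-1}(x^v_{k-1})$.
Take expectations and sum over $k$. Since $\delta\sum_k\beta_k\le K\ell^{1/2}$ and
$n\delta=\ell$, we obtain
\[
 \E F(x^v_n)\le\Psi_0(0)+2Ks+C\delta^{1/2}(s^{-1}+s^{-2}).
\]
The choice $s=\delta^{1/6}$ completes the proof.
\end{proof}

\end{document}
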